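\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage[capitalize]{cleveref}
\crefname{equation}{}{}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cpd}{cpd}
\DeclareMathOperator{\gcpd}{gcpd}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title[On representations of automorphism groups of polytopes]{On dimensions of representations of automorphism groups of convex polytopes}
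\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52B15; Secondary 57S17, 57S25, 20C15}

\keywords{convex polytope, combinatorial automorphism, faithful representation, group action on a sphere, equivariant vector bundle}

\begin{document}
\begin{abstract}
  For a convex polytope of dimension $d$, the isometry group is a subgroup of $O(d)$, whereas the automorphism group of the face lattice comes with no such representation.
  We construct simplicial $d$-polytopes whose automorphism groups are not isomorphic to any subgroup of $\GL_d(\R)$.
  We further show that a faithful representation may require dimension $d^{(1-o(1))\log_2 d}$, and that the same groups act smoothly and faithfully on the sphere $S^{d-1}$.
  This answers a question of Chirvasitu--Ladisch--Sober\'on, as well as a question of Zimmermann on smooth actions.
\end{abstract}
\maketitle

\section{Introduction}

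Let $P$ be a convex polytope of dimension $d$ in a Euclidean space.
Its \textbf{combinatorial automorphism group} $\Aut(P)$ consists of the automorphisms of its face lattice, and its \textbf{geometric symmetry group} is the subgroup induced by isometries.
Every finite group occurs as a group of either kind \cite{SW15,SSW21}.
For a finite group $\Gamma$, the \textbf{convex polytope dimension} $\cpd(\Gamma)$ is the least dimension of a polytope $P$ with $\Aut(P)\cong\Gamma$.
The \textbf{geometric convex polytope dimension} $\gcpd(\Gamma)$ is defined in the same way with the geometric symmetry group.
Let $\rdim(\Gamma)$ denote the least dimension of a faithful real representation of $\Gamma$.
Isometries of a polytope fix its centroid, so $\gcpd(\Gamma)\ge\rdim(\Gamma)$.

The two kinds of symmetry have long been compared.
Mani \cite{Man71} proved that every $3$-polytope has a realization in which all combinatorial automorphisms are isometries.
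Bokowski--Ewald--Kleinschmidt \cite{BEK84} showed that this fails in dimension $4$; see \cite{HY26} for recent examples involving central symmetries.
These examples obstruct a given action on a given face lattice, and they leave open whether the abstract group can be an obstruction.
Chirvasitu--Ladisch--Sober\'on, who described $\gcpd(\Gamma)$ by representation theory, asked whether some group satisfies $\cpd(\Gamma)<\gcpd(\Gamma)$ \cite[Question 5.2]{CLS21}.
We show that such groups exist.

\begin{theorem}\label{thm:example}
  There is a simplicial polytope $P$ of dimension $1399$ such that $\Gamma=\Aut(P)$ has no faithful real representation of dimension less than $3125$.
  In particular, $\cpd(\Gamma)<\gcpd(\Gamma)$.
\end{theorem}

The proof of \cref{thm:example} passes from group actions on spheres to polytopes by the theorem of Adiprasito--Izmestiev \cite{AI15} that every PL sphere becomes polytopal after enough barycentric subdivisions.
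The actions are built from the acyclic two-dimensional complexes of Oliver--Segev \cite{OS02}.

The same method shows that $\gcpd$ is not bounded by any polynomial in $\cpd$.

\begin{theorem}\label{thm:growth}
  For every $\varepsilon>0$ and every sufficiently large $d$, there is a simplicial $d$-polytope $P$ with
  $$\rdim\left(\Aut(P)\right)\ge d^{\,(1-\varepsilon)\log_2 d}.$$
\end{theorem}

We now describe the groups.
For a prime $p\ge5$ and an integer $s\ge 1$, let
\begin{align}
  \Gamma_{p,s}:=\SL_2(\F_p)^s\big/\left\{(\epsilon_1,\ldots,\epsilon_s)\in\{\pm1\}^s:\ \epsilon_1\cdots\epsilon_s=1\right\}\label{eq:group}
\end{align}
be the \textbf{central product} of $s$ copies of $\SL_2(\F_p)$.
Let $m(p)$ be the least dimension of a real representation of $\PSL_2(\F_p)$ in which every subgroup is the stabilizer of a vector.
We will see in \cref{lem:m(p)} that $m(p)\le p^{1+o(1)}$.

\begin{theorem}\label{thm:general}
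  Let $p\ge 5$ be a prime with $p\equiv\pm3\pmod 8$, let $s\ge1$, and let $d\ge 2^{s+1}+s\left(4m(p)+7\right)$.
  \begin{itemize}
    \item[$(1)$] The group $\Gamma_{p,s}$ acts smoothly on the standard disc $D^d$, and the action on $S^{d-1}$ is faithful.
    \item[$(2)$] There is a simplicial $d$-polytope $P$ with $\Aut(P)\cong\Gamma_{p,s}$.
    \item[$(3)$] We have $\rdim(\Gamma_{p,s})\ge\left(\frac{p-1}{2}\right)^s$.
    \item[$(4)$] If $s$ is odd, then $\cpd(\Gamma_{p,s})\ge 2^{s+1}$.
  \end{itemize}
\end{theorem}

The disc in $(1)$ is defined in \cref{eq:disc}.
\cref{thm:example} is the case $p=11$, $s=5$, and \cref{thm:growth} is obtained by letting $p$ and $s$ grow together.
For fixed $p$ and odd $s\to\infty$, parts $(2)$ and $(4)$ determine the convex polytope dimension asymptotically: $\cpd(\Gamma_{p,s})\sim2^{s+1}$.

\begin{remark}
  Zimmermann \cite{Zim17} constructed, for each $n>5$, a finite group that acts faithfully by homeomorphisms on $S^n$ and is not isomorphic to a subgroup of $O(n+1)$.
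  His actions use the double suspension theorem, so they do not come with an invariant PL triangulation and do not yield polytopes.
  He left the smooth case open, and we know of no earlier smooth or PL example.
  Parts $(1)$ and $(3)$ of \cref{thm:general} give smooth examples on all spheres of dimension at least $1398$.
\end{remark}

Several of our tools are classical.
Thickening a contractible complex to an action on a disc goes back to Floyd--Richardson \cite{FR59} and Oliver \cite{Oli75}.
Equivariant bundles with prescribed isotropy representations were constructed in great generality by L\"uck--Oliver \cite{LO01}, after passing to multiples of the representations.
Removing unwanted automorphisms of a polytope by subdivision is the method of \cite{SW15,SSW21}.
The new step is to realize the Brauer lift of the natural module of $\SL_2(\F_p)$ by a bundle of rank exactly two over a contractible complex, and then to take external tensor powers.
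The dimension of the base grows linearly in $s$ and the rank is $2^s$, while faithful representations grow at least like $\left(\frac{p-1}{2}\right)^s$.

In \cref{section:polytopes}, we compare automorphism groups of polytopes with groups acting on PL spheres.
In \cref{section:groups}, we collect the facts on representations that we need.
In \cref{section:bundle}, we construct the bundle of rank two.
In \cref{section:spheres}, we construct the action on a disc and prove the three theorems.
In \cref{section:questions}, we ask about upper bounds and about smaller examples.

\section{Polytopes \& simplicial actions}\label{section:polytopes}

In this section, we show that the automorphism groups of $d$-polytopes are exactly the finite groups acting faithfully and simplicially on PL $(d-1)$-spheres.
We assume throughout that $d\ge3$.

A \textbf{PL sphere} is a finite simplicial complex that is PL homeomorphic to the boundary of a simplex.
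It is \textbf{polytopal} if it is isomorphic to the boundary complex of a simplicial polytope.
Stellar subdivisions, and hence barycentric subdivisions, of polytopal spheres are polytopal.

\begin{theorem}[\cite{AI15}]\label{thm:AI}
  Every PL sphere has an iterated barycentric subdivision that is polytopal.
\end{theorem}

\begin{lemma}\label{lem:barycentric}
  Let $K$ be a PL $(d-1)$-sphere or the boundary complex of a $d$-polytope, and let $\Delta$ be its barycentric subdivision.
  \begin{itemize}
    \item[$(1)$] An automorphism of a PL sphere that fixes a facet pointwise is the identity.
    \item[$(2)$] A group acting faithfully on $K$ acts freely on the set of facets of $\Delta$.
    \item[$(3)$] Every vertex of $\Delta$ has more than $d$ neighbors.
  \end{itemize}
\end{lemma}
\begin{proof}
  $(1)$. Each ridge lies in exactly two facets, so the automorphism also fixes every adjacent facet pointwise.
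  Any two facets are joined by a chain of adjacent facets.

  $(2)$. Color each vertex of $\Delta$ by the dimension of the corresponding face of $K$.
  The group preserves colors, and the vertices of a facet have distinct colors.
  An element preserving a facet therefore fixes it pointwise, and $(1)$ applies.

  $(3)$. Let $v$ lie in a facet $F$.
  For $w\in F\setminus\{v\}$, the other facet containing $F\setminus\{w\}$ provides a second neighbor of $v$ with the color of $w$.
  Thus $v$ has at least $2(d-1)>d$ neighbors.
\end{proof}

\begin{proposition}\label{prop:equivalence}
  For a finite group $\Gamma$, the following conditions are equivalent:
  \begin{itemize}
    \item[$(1)$] There is a simplicial $d$-polytope $P$ with $\Aut(P)\cong\Gamma$.
    \item[$(2)$] There is a $d$-polytope $P$ with $\Aut(P)\cong\Gamma$.
    \item[$(3)$] The group $\Gamma$ acts faithfully by simplicial automorphisms on a PL $(d-1)$-sphere.
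  \end{itemize}
\end{proposition}
\begin{proof}
  Clearly $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ follows by subdividing the boundary of $P$ barycentrically.

  Assume $(3)$.
  By \cref{thm:AI}, the group $\Gamma$ acts faithfully on a polytopal sphere $\Delta_0$ to which \cref{lem:barycentric} applies.
  Choose a facet $F_0=\{v_1,\ldots,v_d\}$ of $\Delta_0$.
  For $t=1,\ldots,d$, let $\Delta_t$ be obtained from $\Delta_{t-1}$ by stellar subdivision of the $|\Gamma|$ distinct facets $gF_{t-1}$, with new vertices $gw_t$ for $g\in\Gamma$.
  Put
  $$F_t:=\{v_{t+1},\ldots,v_d,w_1,\ldots,w_t\}.$$
  Then $\Delta_t$ is a polytopal sphere with a faithful $\Gamma$-action, and $F_t$ is a facet with trivial stabilizer.

  For $t\ge1$, the vertices of $\Delta_t$ with exactly $d$ neighbors are the $gw_t$.
  Indeed, $gw_{t'}$ has $d+t-t'$ neighbors for $t'\le t$, and the vertices of $\Delta_0$ have more than $d$.
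  One recovers $\Delta_{t-1}$ from $\Delta_t$ by deleting these vertices and inserting their neighbor sets as facets.
  Hence every automorphism $\varphi$ of $\Delta_d$ induces an automorphism of each $\Delta_t$ and preserves each orbit $\Gamma w_t$.

  After composing with an element of $\Gamma$, we may assume that $\varphi$ fixes $w_d$.
  It then permutes the neighbors $v_d,w_1,\ldots,w_{d-1}$ of $w_d$, and so it fixes each $w_t$.
  Thus $\varphi$ fixes the facet $F_d$ pointwise and is the identity.
  Therefore the automorphism group of $\Delta_d$ is $\Gamma$, which gives $(1)$.
\end{proof}

Subgroups of prime power order cannot produce a gap between $\cpd$ and $\rdim$.

\begin{proposition}\label{prop:prime power}
  If $P$ is a $d$-polytope and $Q\le\Aut(P)$ has prime power order, then $\rdim(Q)\le d$.
\end{proposition}
\begin{proof}
  Let $Q$ be an $\ell$-group, and let $\Delta$ be the barycentric subdivision of the boundary of $P$.
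  By Smith theory, the fixed subcomplex $\Delta^L$ of each subgroup $L\le Q$ has the mod $\ell$ homology of a sphere of some dimension $n(L)\ge-1$.
  By the theorem of Dotzel--Hamrick \cite{DH81}, there is a real representation $V$ of $Q$ with $\dim V^L=n(L)+1$ for all $L$.
  In particular, $\dim V=d$.
  For $L\ne1$ we have $n(L)<d-1$ by \cref{lem:barycentric}.$(2)$, so $V$ is faithful.
\end{proof}

\section{Central products with representations}\label{section:groups}

In this section, we fix a prime $p\ge5$ and write $G=\SL_2(\F_p)$ and $H=\PSL_2(\F_p)$.
Let $z$ be the image of $(-1,1,\ldots,1)$ in the group $\Gamma_{p,s}$ of \cref{eq:group}.
It is a central involution, and $\Gamma_{p,s}/\ip{z}=H^s$.
The element $-1$ of each of the $s$ factors maps to $z$.

\begin{lemma}\label{lem:lower bounds}\phantom{}
  \begin{itemize}
    \item[$(1)$] We have $\rdim(\Gamma_{p,s})\ge\left(\frac{p-1}{2}\right)^s$.
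    \item[$(2)$] If $s$ is odd, then $\Gamma_{p,s}$ has a $2$-subgroup $Q$ with $\rdim(Q)\ge2^{s+1}$.
  \end{itemize}
\end{lemma}
\begin{proof}
  $(1)$. The complexification of a faithful representation has an irreducible constituent on which $z$ acts by $-1$.
  As a representation of $G^s$, this constituent is an external tensor product $\pi_1\boxtimes\cdots\boxtimes\pi_s$, and $-1$ acts non-trivially in each $\pi_i$.
  It remains to recall Frobenius's bound $\dim\pi_i\ge\frac{p-1}{2}$.
  The conjugates of $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $G$, so $\pi_i(u)$ has an eigenvalue $\zeta$ of order $p$.
  Since $u$ is conjugate to $u^{a^2}$ for every $a\in\F_p^\times$, the $\frac{p-1}{2}$ numbers $\zeta^{a^2}$ are all eigenvalues.

  $(2)$. The group $G$ contains a quaternion group $Q_8$ with center $\{\pm1\}$.
  Let $Q$ be the image of $Q_8^s$ in $\Gamma_{p,s}$.
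  The only irreducible complex representation of $Q$ on which $z$ acts by $-1$ is $\tau^{\boxtimes s}$, where $\tau$ is the two-dimensional irreducible representation of $Q_8$.
  Its Frobenius--Schur indicator is $(-1)^s=-1$.
  It therefore has positive even multiplicity in the complexification of any faithful real representation.
\end{proof}

Fix an injective homomorphism $\iota:\F_{p^2}^\times\to\C^\times$.
For $g\in G$ with eigenvalues $\lambda,\lambda^{-1}\in\F_{p^2}$, define
\begin{align}
  \beta(g):=\iota(\lambda)+\iota(\lambda^{-1}).\label{eq:brauer}
\end{align}
The class function $\beta$ is the \textbf{Brauer lift} of the natural module; see \cite{Gre55}.
It satisfies $\beta(1)=2$ and $\beta(-1)=-2$.
By \cref{lem:lower bounds} and its proof, $\beta$ is not a character of $G$ when $p\ge7$.

\begin{lemma}\label{lem:brauer}
  For every proper subgroup $K$ of $G$, the restriction $\beta|_K$ is the character of a two-dimensional complex representation $V_K$.
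\end{lemma}
\begin{proof}
  If $p$ does not divide $|K|$, then $\beta|_K$ is a Brauer character of a group of order prime to $p$, and hence an ordinary character \cite[\S\S15.5, 18]{Ser77}.

  Otherwise $K$ contains a transvection, which fixes a line $L\subset\F_p^2$.
  If $K$ did not preserve $L$, it would contain two transvections with different fixed lines.
  In a suitable basis these generate the upper and the lower unitriangular group, because $p$ is prime, and then $K=G$.
  So $K$ acts on $L$ by a homomorphism $\lambda:K\to\F_p^\times$, and $\beta|_K=\iota\circ\lambda+\iota\circ\lambda^{-1}$.
\end{proof}

We next bound the number $m(p)$ defined in the introduction.

\begin{lemma}\label{lem:m(p)}\phantom{}
  \begin{itemize}
    \item[$(1)$] The number $m(p)$ is at most the sum of the dimensions of the non-trivial irreducible real representations of $H$.
    \item[$(2)$] We have $m(p)\le p^{1+o(1)}$ as $p\to\infty$.
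  \end{itemize}
\end{lemma}
\begin{proof}
  For subgroups $K\subsetneq L$ of $H$, we have $\R[H]^K\ne\R[H]^L$.
  So some non-trivial irreducible real representation contains a vector fixed by $K$ but not by $L$.

  $(1)$. Let $U$ be the direct sum of these irreducible representations, each taken once.
  For a given $K$, the spaces $U^L$ with $L\supsetneq K$ are finitely many proper subspaces of $U^K$.
  A vector of $U^K$ outside them has stabilizer $K$.

  $(2)$. Fix $K$ and start with $L=H$.
  As long as $L\ne K$, choose a vector as above and replace $L$ by the stabilizer of this vector in $L$.
  The process ends after at most $\log_2|H|$ steps.
  Hence $K$, and with it every conjugate of $K$, is a stabilizer in a sum of at most $\log_2|H|$ irreducible real representations.
  Each of them has dimension at most $2(p+1)$, since the irreducible complex characters of $H$ have degree at most $p+1$.

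  By Dickson's classification \cite[\S II.8]{Hup67}, a proper subgroup of $H$ is cyclic or dihedral, or of the form $C_p\rtimes C_e$ with $e\mid p-1$, or one of $A_4,S_4,A_5$.
  Each isomorphism type forms a bounded number of conjugacy classes.
  The number of conjugacy classes of subgroups is thus at most a constant times the number of divisors of $p^2-1$, which is $p^{o(1)}$.
  Taking the direct sum over these classes proves the bound.
\end{proof}

\begin{example}\label{example:eleven}
  Let $p=11$.
  The irreducible complex characters of $H$ have degrees $1,5,5,10,10,11,12,12$.
  The two of degree $5$ are complex conjugate, and the others are afforded by real representations \cite{ATLAS}.
  Hence
  $$m(11)\le 10+10+10+11+12+12=65.$$
\end{example}

\section{Construction of equivariant bundle}\label{section:bundle}

In this section, we keep the notation of \cref{section:groups} and assume in addition that $p\equiv\pm3\pmod 8$.
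Every $H$-space is regarded as a $G$-space.
We call a $G$-equivariant complex vector bundle over an $H$-space \textbf{odd} if $-1\in G$ acts on every fiber by $-1$.
Our aim is an odd bundle of rank two over a contractible complex.

\begin{theorem}[{\cite[Theorem A]{OS02}}]\label{thm:OS}
  There is a finite two-dimensional $H$-CW complex $X_0$ that is acyclic over $\Z$ and has no point fixed by all of $H$.
\end{theorem}

\begin{lemma}\label{lem:bundle on X0}
  There is an odd bundle of rank two over $X_0$.
\end{lemma}
\begin{proof}
  The stabilizer $G_x$ of each point $x\in X_0$ is a proper subgroup containing $-1$.
  We construct a bundle $\xi$, one orbit of cells at a time, such that the fiber over each $x$ has character $\beta|_{G_x}$.
  Since $\beta$ is a class function, this condition passes from a point to its whole orbit.
  Since $\beta(-1)=-2$, the resulting bundle is odd.

  Over an orbit $G/K$ of $0$-cells, take $G\times_KV_K$ with $V_K$ as in \cref{lem:brauer}.
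  Now consider an orbit $G/K\times D^n$ of cells with $n\in\{1,2\}$, and let $\alpha$ be the attaching map of $\{K\}\times D^n$.
  The image of $\alpha$ is fixed by $K$.
  So $\alpha^*\xi$ is a $K$-equivariant bundle over $S^{n-1}$, with trivial action on the base and with all fibers isomorphic to $V_K$.
  By \cite[Proposition 2.2]{Seg68}, we have
  $$\alpha^*\xi\cong\bigoplus_\pi\pi\otimes\xi_\pi,$$
  where $\pi$ ranges over the irreducible representations of $K$, and $\xi_\pi$ is an ordinary complex vector bundle of constant rank.
  Such bundles over $S^0$ or $S^1$ are trivial.
  Hence $\alpha^*\xi\cong S^{n-1}\times V_K$, and we extend $\xi$ by gluing in $G\times_K(D^n\times V_K)$.
\end{proof}

The complex $X_0$ need not be simply connected.
We repair this by an equivariant plus construction, and extend the bundle along the way.

\begin{proposition}\label{prop:contractible}
  There is a finite contractible simplicial $H$-complex $X$ of dimension at most $3$ that carries an odd bundle $\xi$ of rank two.
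\end{proposition}
\begin{proof}
  Choose loops $\gamma_1,\ldots,\gamma_k$ in the $1$-skeleton that generate $\pi_1(X_0)$.
  Attach a free $H$-orbit of $2$-cells $he_j$ along the translates $h\gamma_j$ of each loop, and call the result $X_1$.
  Then $X_1$ is simply connected.
  Since $X_0$ is acyclic, the Hurewicz theorem gives
  $$\pi_2(X_1)\cong H_2(X_1;\Z)\cong H_2(X_1,X_0;\Z)=\bigoplus_{j=1}^k\Z[H]\,e_j.$$
  Let $a_j\in H_2(X_1;\Z)$ correspond to $e_j$, and represent it by a map $\phi_j:S^2\to X_1$.
  Attach a free $H$-orbit of $3$-cells along the translates of each $\phi_j$.
  The resulting complex $X_2$ is simply connected and acyclic, and so it is contractible.

  Let $\xi$ be the bundle of \cref{lem:bundle on X0}.
  The stabilizer in $G$ of each new cell is $\{\pm1\}$, which acts on fibers by scalars.
  Thus extending $\xi$ over an orbit of new cells amounts to trivializing its pull-back along one attaching map, as an ordinary bundle.
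  Each $\gamma_j^*\xi$ is trivial, so $\xi$ extends to $X_1$.

  Change the trivialization of $\gamma_j^*\xi$ by a loop in $\GL_2(\C)$ whose determinant has degree $n$.
  This changes $c_1(\xi)$ by the image of a class in $H^2(X_1,X_0;\Z)$ that has value $\pm n$ on $e_j$ and vanishes on $e_i$ for $i\ne j$.
  We can therefore arrange that $\ip{c_1(\xi),a_j}=0$ for all $j$.
  A complex vector bundle over $S^2$ with vanishing first Chern class is trivial.
  Hence each $\phi_j^*\xi$ is trivial, and $\xi$ extends to an odd bundle over $X_2$.

  Finally, by equivariant simplicial approximation of the attaching maps, a finite $H$-CW complex is $H$-homotopy equivalent to a finite simplicial $H$-complex of the same dimension.
  Let $X$ be such a complex for $X_2$, and pull $\xi$ back to $X$.
\end{proof}

\begin{lemma}\label{lem:embedding}
  There is a faithful orthogonal representation $U$ of $H$, of dimension $4m(p)+7$, and an equivariant embedding $X\to U$ whose image is a finite union of simplices.
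\end{lemma}
\begin{proof}
  Replace $X$ by its second barycentric subdivision.
  Then $X/H$ is a simplicial complex of dimension at most $3$, and the quotient map $x\mapsto\bar x$ is simplicial \cite[\S III.1]{Bre72}.
  Moreover, the vertices of $X$ have an $H$-invariant coloring by $\{0,1,2,3\}$ in which the vertices of each simplex have distinct colors.
  By general position, there is an embedding $f:X/H\to\R^7$ that is affine on simplices.

  Let $U_0$ be an orthogonal representation of dimension $m(p)$ in which every subgroup is a stabilizer; in particular it is faithful.
  Choose an equivariant map $v\mapsto u_v$ from the vertices of $X$ to $U_0$ such that $v$ and $u_v$ have the same stabilizer.
  Write a point of $X$ as $x=\sum_ct_cv_c$, where $v_c$ has color $c$ and $t_c=0$ if this color does not occur.
  Define
  $$j(x):=\left(f(\bar x),\,t_0u_{v_0},\,t_1u_{v_1},\,t_2u_{v_2},\,t_3u_{v_3}\right)\in U:=\R^7\oplus U_0^4.$$
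  The map $j$ is equivariant and affine on simplices.
  If $j(x)=j(x')$, then $x'=hx$ for some $h\in H$.
  This $h$ fixes $u_{v_c}$, and hence $v_c$, whenever $t_c>0$.
  So $x'=x$.
\end{proof}

\section{Construction of actions on spheres}\label{section:spheres}

In this section, we take $p$, $s$ and $d$ as in \cref{thm:general} and write $\Gamma=\Gamma_{p,s}$.
We thicken $X^s$ to a manifold, and obtain the disc from a bundle over this manifold.

Let $a=d-2^{s+1}-s(4m(p)+7)\ge0$, and put
$$V:=U^s\oplus\R^a,\qquad Y:=X^s\times\{0\}\subset V,$$
where $X\subset U$ is embedded by \cref{lem:embedding}.
The group $\Gamma$ acts orthogonally on $V$ through $H^s$, with kernel $\ip{z}$.
The invariant subset $Y$ is contractible and is a finite union of convex polytopes.

The external tensor power $\xi^{\boxtimes s}$ is a $G^s$-equivariant bundle of rank $2^s$ over $Y$.
The element $(\epsilon_1,\ldots,\epsilon_s)\in\{\pm1\}^s$ acts on its fibers by $\epsilon_1\cdots\epsilon_s$.
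It is therefore a $\Gamma$-equivariant bundle on which $z$ acts by $-1$.

\begin{lemma}\label{lem:smooth bundle}
  Over some invariant open neighborhood $O$ of $Y$ in $V$, there is a smooth $\Gamma$-equivariant Hermitian vector bundle $\eta$ of rank $2^s$ on which $z$ acts by $-1$.
\end{lemma}
\begin{proof}
  By \cite[Proposition 2.4]{Seg68}, the bundle $\xi^{\boxtimes s}$ is a subbundle of $Y\times M$ for a unitary representation $M$ of $\Gamma$.
  Replacing $M$ by an eigenspace of $z$, we may assume that $z$ acts on $M$ by $-1$.
  The orthogonal projections onto the fibers form an equivariant map $\Pi$ from $Y$ to the space of Hermitian operators on $M$.
  By the Stone--Weierstrass theorem and averaging, there is an equivariant polynomial map $\Pi'$ from $V$ to this space with $\|\Pi'-\Pi\|<\frac12$ on $Y$.

  Let $O$ be the set of points at which $\frac12$ is not an eigenvalue of $\Pi'$ and exactly $2^s$ eigenvalues, counted with multiplicity, exceed $\frac12$.
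  It is open and invariant, and it contains $Y$.
  The eigenvectors for these eigenvalues span the required subbundle $\eta\subset O\times M$.
\end{proof}

\begin{lemma}\label{lem:neighborhood}
  There is a smooth invariant function $\rho:V\to\R$, with $0$ as a regular value, such that $N:=\{\rho\le0\}$ is a compact contractible subset of $O$.
\end{lemma}
\begin{proof}
  Write $Y$ as a finite union of convex polytopes $\sigma$, and define each $\sigma$ by finitely many affine inequalities $\ell_{\sigma,i}\le0$.
  The function
  $$f(x):=\prod_{g\in\Gamma}\,\prod_{\sigma}\,\sum_i\max\left(\ell_{\sigma,i}(gx),0\right)^2$$
  is non-negative, invariant, proper, semialgebraic and of class $C^1$, and its zero set is $Y$.
  A semialgebraic $C^1$ function has finitely many critical values, and for small $\delta>0$ the set $\{f\le\delta\}$ deformation retracts onto $\{f=0\}$; see \cite[Chapter 9]{BCR98}.
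  Choose a regular value $\delta>0$ such that $\{f\le\delta\}$ is contractible and lies in $O$.

  Let $f'$ be the convolution of $f$ with a rotationally symmetric mollifier of small support.
  Then $f'$ is smooth, invariant and proper, and it is as $C^1$-close to $f$ on compact sets as we wish.
  Choose a smooth vector field near $\{f=\delta\}$ along which $f$ has positive derivative; its flow defines a bicollar of this hypersurface.
  If $f'$ is close enough to $f$, then $\delta$ is a regular value of $f'$, and $\{f'=\delta\}$ lies in the bicollar and meets each of its flow lines exactly once.
  Hence $\{f'\le\delta\}$ is homeomorphic to $\{f\le\delta\}$, and it lies in $O$ if the bicollar is thin.
  Take $\rho=f'-\delta$.
\end{proof}

Inside the total space of $\eta$, define
\begin{align}
  E:=\left\{(x,v):\ x\in O,\ v\in\eta_x,\ \rho(x)+|v|^2\le0\right\}.\label{eq:disc}
\end{align}
The value $0$ is regular for $\rho(x)+|v|^2$: where $v\ne0$ one differentiates along the fiber, and where $v=0$ one uses \cref{lem:neighborhood}.
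So $E$ is a compact smooth manifold with boundary, of dimension $\dim V+2^{s+1}=d$, and $\Gamma$ acts smoothly on it.

\begin{lemma}\label{lem:disc}
  The manifold $E$ is diffeomorphic to $D^d$.
\end{lemma}
\begin{proof}
  Scaling $v$ retracts $E$ onto $N$, so $E$ is contractible.
  The subset $\{v=0\}$ of $\partial E$ is $\partial N$, a closed submanifold of codimension $2^{s+1}\ge4$.
  Its complement in $\partial E$ is a bundle over the interior of $N$ with fiber $S^{2^{s+1}-1}$, and is therefore connected and simply connected.
  By general position, the same holds for $\partial E$.
  A compact contractible smooth manifold of dimension at least $6$ with simply connected boundary is diffeomorphic to a disc, by the $h$-cobordism theorem \cite[\S9]{Mil65}.
\end{proof}

\begin{lemma}\label{lem:faithful}
  The action of $\Gamma$ on $\partial E$ is faithful.
\end{lemma}
\begin{proof}
  The projection $\partial E\to N$ is equivariant and surjective, and $N$ has non-empty interior in $V$.
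  An element acting trivially on $\partial E$ therefore acts trivially on $V$, and lies in $\ip{z}$.
  But $z$ sends $(x,v)$ to $(x,-v)$, so it does not act trivially on $\partial E$.
\end{proof}

\begin{proof}[\textbf{Proof of \cref{thm:general}}]
  Part $(1)$ follows from \cref{lem:disc,lem:faithful}.

  By Illman's theorem \cite{Ill78}, a closed smooth manifold with a smooth action of a finite group has a smooth triangulation on which the group acts simplicially.
  A smooth triangulation of the standard sphere is a PL sphere, by Whitehead's uniqueness theorem \cite{Whi40}.
  Thus $\Gamma$ satisfies condition $(3)$ of \cref{prop:equivalence}, and part $(2)$ follows.

  Part $(3)$ is \cref{lem:lower bounds}.$(1)$.
  For part $(4)$, note that $\Gamma$ is not solvable, so it is not the automorphism group of a polytope of dimension at most $2$.
  The bound then follows from \cref{prop:prime power} and \cref{lem:lower bounds}.$(2)$.
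\end{proof}

\begin{proof}[\textbf{Proof of \cref{thm:example}}]
  Take $p=11$ and $s=5$.
  By \cref{example:eleven},
  $$2^{s+1}+s\left(4m(p)+7\right)\le64+5\cdot267=1399,\qquad\text{while}\qquad\left(\tfrac{p-1}{2}\right)^s=5^5=3125.$$
  Apply \cref{thm:general} with $d=1399$.
\end{proof}

\begin{proof}[\textbf{Proof of \cref{thm:growth}}]
  We may assume that $\varepsilon<1$.
  Let $d$ be large and put $s=\lfloor\log_2d\rfloor-2$, so that $2^{s+1}\le d/2$.
  By the prime number theorem for arithmetic progressions, there is a prime $p\equiv3\pmod8$ with $d^{1-\varepsilon/2}\le p\le2d^{1-\varepsilon/2}$.
  By \cref{lem:m(p)}.$(2)$,
  $$s\left(4m(p)+7\right)\le d^{\,1-\varepsilon/2+o(1)}\le d/2.$$
  So \cref{thm:general} provides a simplicial $d$-polytope $P$ with
  $$\rdim\left(\Aut(P)\right)\ge\left(\tfrac{p-1}{2}\right)^s\ge\left(\tfrac13\,d^{1-\varepsilon/2}\right)^{\log_2d-3}\ge d^{\,(1-\varepsilon)\log_2d},$$
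  where the last inequality holds for large $d$.
\end{proof}

\section{Further Questions}\label{section:questions}

In this section, we point out two matters that our construction does not decide.

\subsection{On growth}
\cref{thm:growth} is only a lower bound, and we have not proved a matching upper bound.
The factor $\log_2d$ in the exponent is the number of tensor factors.
This number cannot be increased substantially for the groups $\Gamma_{p,s}$, in view of \cref{thm:general}.$(4)$.

\begin{question}
  Is there a constant $C$ such that $\rdim\left(\Aut(P)\right)\le d^{\,C\log d}$ for every polytope $P$ of dimension $d\ge2$?
\end{question}

\subsection{On smaller examples}
A finite group acting simplicially on a PL $3$-sphere acts smoothly for a compatible smooth structure \cite{Lan18}, and a smooth action on $S^3$ is conjugate to an orthogonal one \cite{DL09}.
Together with \cite{Man71}, this shows that $\rdim(\Aut(P))\le\dim P$ whenever $\dim P\le4$.
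We have made no attempt to optimize the dimension in \cref{thm:example}.

\begin{question}
  What is the least dimension, necessarily between $5$ and $1399$, of a polytope $P$ with $\rdim(\Aut(P))>\dim P$?
\end{question}

By \cref{prop:prime power}, the automorphism group of such a polytope cannot have prime power order.
The groups $\Gamma_{p,s}$, on the other hand, are perfect.

\begin{question}
  Is there a solvable group $\Gamma$ with $\cpd(\Gamma)<\gcpd(\Gamma)$?
\end{question}

\end{document}
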